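\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\bphi}{\bar\phi}

\begin{document}
\title[Self-similar gelation for the diagonal kernel]{Existence, uniqueness and attraction of the self-similar gelling solution of the coagulation equation with diagonal kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Smoluchowski's coagulation equation with the diagonal kernel of homogeneity $\gamma>1$. Its solutions lose mass in finite time, and they are expected to do so in a self-similar way, with an exponent that dimensional analysis does not determine. Leyvraz conjectured that exactly one exponent gives a non-negative profile with exponential decay. This was known for sufficiently large $\gamma$, with local uniqueness of the exponent. We prove the conjecture for every $\gamma>1$. We also show that the profile attracts all solutions of the associated discrete equation that initially have a finite moment of order larger than $\gamma$, and that a positive profile persists for continuous kernels concentrated near the diagonal. The profile is a travelling wave of a delay equation. Its existence follows from a classification of the trajectories that leave a saddle and a shooting argument. Uniqueness and attraction follow from counting changes of sign.
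\end{abstract}

\maketitle

\emph{Keywords.} coagulation, gelation, self-similarity of the second kind, delay equations, shooting

\emph{Math.Subj.Class.} 45K05, 34K16, 35C06, 82C05

\tableofcontents

\section{Introduction}
This paper concerns the onset of gelation in Smoluchowski's coagulation equation
\begin{equation}\label{SCE}
\partial_t f(t,x)=\frac12\int_0^x K(y,x-y)f(t,y)f(t,x-y)\,dy-f(t,x)\int_0^\infty K(x,y)f(t,y)\,dy\,.
\end{equation}
Here $f$ is the density of clusters of size $x>0$, and $K$ is symmetric and homogeneous of degree $\gamma>1$. We deal mainly with the diagonal kernel $K(x,y)=x^{\gamma+1}\delta(x-y)$, for which (\ref{SCE}) reads
\begin{equation}\label{DE}
\partial_t f(t,x)=\tfrac14\left(\tfrac x2\right)^{\gamma+1}f\left(t,\tfrac x2\right)^2-x^{\gamma+1}f(t,x)^2\,.
\end{equation}

For a large class of kernels with $\gamma>1$ the mass $\int xf\,dx$ starts to decrease at a finite time $T$, the gelation time (see \cite{EMP}, and \cite{BP} for the diagonal kernel). The scaling hypothesis, reviewed in \cite{Ley}, asserts that as $t\to T^-$ solutions take the form
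\begin{equation}\label{ansatz}
f(t,x)=(T-t)^{\tau b}F\big((T-t)^bx\big)\,,\qquad b>0\,,\quad \tau=\gamma+1-\frac1b\,,
\end{equation}
where $F$ behaves like $x^{-\tau}$ at the origin and decays exponentially at infinity. The classical prediction is $\tau=(\gamma+3)/2$, see \cite{HEZ,vDE}. The computations in \cite{Lee,EF} for $K=(xy)^{\gamma/2}$ indicate, however, that $b$ solves a non-linear eigenvalue problem.

Few rigorous results are available. For the solvable kernel $K=xy$, the profiles and their domains of attraction were determined in \cite{MP}. Profiles for kernels close to this one were constructed in \cite{BF}, where positivity is supported by a formal argument. For (\ref{DE}), Leyvraz conjectured that for each $\gamma>1$ exactly one $b$ gives a non-negative and exponentially decaying profile. We follow the formulation of Bonacini, Niethammer and Vel\'azquez \cite[Section~1.2]{BNV}, whose paper is the closest to ours. They prove existence, and uniqueness of $b$ near $1$, for sufficiently large $\gamma$, by perturbing an explicit solution of the limit problem $\gamma=\infty$. Our first aim is to prove the conjecture for all $\gamma>1$.

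It is convenient to work with the logarithm of the size. We set
\begin{equation}\label{param}
\theta=2^{\gamma-1}>1\,,\qquad c=\frac{b}{\log 2}\,,\qquad \xi=\log_2x\,,\qquad \phi(\xi)=x^{\gamma+1}F(x)\,.
\end{equation}
Then (\ref{ansatz}) solves (\ref{DE}) if and only if
\begin{equation}\label{TW}
c\,\phi'(\xi)=\phi(\xi)+\phi(\xi)^2-\theta\,\phi(\xi-1)^2\,.
\end{equation}
We look for non-negative solutions with
\begin{equation}\label{ffL}
\lim_{\xi\to-\infty}\phi(\xi)=0
\end{equation}
and
\begin{equation}\label{ffR}
\lim_{\xi\to\infty}\phi(\xi)=0\,.
\end{equation}
Three constants appear throughout, the first being the non-zero equilibrium of (\ref{TW}):
\[
\phi_\infty=\frac1{\theta-1}\,,\qquad c_0=\frac{2}{\log\theta}\,,\qquad B=\frac{2\theta}{\theta-1}>c_0\,.
\]

Our main result is the following.
\begin{thm}[Existence and uniqueness of the gelling profile]\label{main}
Let $\gamma>1$. There is exactly one $c=\bar c>0$ for which (\ref{TW})--(\ref{ffR}) has a non-negative solution $\bphi\not\equiv0$, and
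\begin{equation}\label{cbounds}
c_0<\bar c<B+2\sqrt B\,.
\end{equation}
The solution $\bphi$ is unique up to a shift in $\xi$, is positive and has a single critical point. After a shift, $\bphi(\xi)\sim e^{\xi/\bar c}$ as $\xi\to-\infty$, and there is $C>0$ such that
\begin{equation}\label{tails}
\exp(-C2^\xi)\le\bphi(\xi)\le\exp(-2^\xi/C)\quad\mbox{for large }\xi\,.
\end{equation}
For $c\neq\bar c$, the solution of (\ref{TW}) with $\phi\sim e^{\xi/c}$ as $\xi\to-\infty$ is unbounded if $c\le c_0$, changes sign if $c_0<c<\bar c$, and is positive and bounded with $\liminf_{\xi\to\infty}\phi>0$ if $c>\bar c$.
\end{thm}

We write $\bar b=\bar c\log2$ and $\bar\tau=\gamma+1-1/\bar b$. In the original variables, $F\sim x^{-\bar\tau}$ at the origin and (\ref{tails}) is exponential decay in $x$. By (\ref{cbounds}), $\bar\tau>(\gamma+3)/2$ for every $\gamma>1$, so the exponent is always anomalous, and $(\gamma-1)\bar b\to2$ as $\gamma\to1$.

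Equation (\ref{DE}) only couples sizes whose ratio is a power of $2$, and each geometric progression of sizes has its own gelation time. Attraction must therefore be studied on one progression. With $u_n(t)=x^{\gamma+1}f(t,x)$ at $x=2^n$, and no clusters of size less than $1$, we get
\begin{equation}\label{lattice}
\dot u_n=\theta u_{n-1}^2-u_n^2\,,\quad n\ge0\,,\qquad u_{-1}\equiv0\,.
\end{equation}
This is also the discrete coagulation equation with kernel $i^\gamma\delta_{ij}$, the concentration of clusters of size $2^n$ being $2^{-\gamma n}u_n$. The system is triangular, so non-negative data give a unique solution for all $t\ge0$. Its mass is $M(t)=\sum_n\theta^{-n}u_n(t)$.

\begin{thm}[Convergence to the profile]\label{attract}
Let $\gamma>1$, and let $u\not\equiv0$ solve (\ref{lattice}) with $0\le u_n(0)\le Cp_0^n$ for some $C>0$ and $p_0\in(0,1)$. Then there are $T,A\in(0,\infty)$ such that:
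\begin{enumerate}
\item $\displaystyle\lim_{t\to T^-}\ \sup_{n\ge0}\Big|(T-t)u_n(t)-\bphi\big(n+\bar c\log(A(T-t))\big)\Big|=0$.
\item $u_n(T)\sim A\,2^{n/\bar b}$ as $n\to\infty$, that is, $f(T,x)\sim Ax^{-\bar\tau}$ along $x=2^n$.
\item $M$ is constant on $[0,T]$. For small $t-T>0$, the lost mass $M(0)-M(t)$ lies between two positive multiples of $(t-T)^{(\gamma-1)\bar b-1}$.
\end{enumerate}
\end{thm}
The assumption says that the initial concentrations have a finite moment of some order larger than $\gamma$. We know of no published convergence result of this kind for a gelling kernel that is not explicitly solvable.

Finally, the existence of the profile does not depend on the kernel being singular.
\begin{thm}[Kernels concentrated near the diagonal]\label{near}
For each $\gamma>1$ there are $\e_0,C>0$ with the following property. Let $K\not\equiv0$ be continuous, non-negative, symmetric and homogeneous of degree $\gamma$, with $K(x,y)=0$ for $|\log_2(y/x)|>\e$, where $\e\le\e_0$. Then (\ref{SCE}) has a solution of the form (\ref{ansatz}) with $|b-\bar b|\le C\e$ and $\tau>(\gamma+3)/2$. Its profile $F\in C^1(0,\infty)$ is positive and decays exponentially, and $x^\tau F(x)$ has a finite positive limit as $x\to0$.
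\end{thm}

Kernels far from the diagonal, such as $(xy)^{\gamma/2}$, are not covered. Nor do we decide whether $\phi_\infty$ is linearly unstable at $c=\bar c$ for every $\gamma$, as expected in \cite{BNV}.

The plan of the existence proof is taken from the work of Achleitner, Cuesta and Diez-Izagirre \cite{ACD} on undercompressive waves of a non-local Korteweg-de Vries-Burgers equation. They treat the wave equation as an equation with delay, follow the trajectory that leaves a saddle, reduce its fate to three alternatives, and find the exceptional one between the two generic ones. No theorem of \cite{ACD} is used here. Shooting for (\ref{TW}) had been suggested by Leyvraz, and the obstacle is described in \cite{BNV}: on one side of the critical value, trajectories are expected to oscillate around an unstable equilibrium. We overcome it by showing that a single positive local minimum traps the trajectory for ever. This rests on slow oscillation and projection to a plane, ideas due to Kaplan and Yorke \cite{KY} (see also \cite{MS}).

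We proceed in the following order. Section~\ref{sec:pre} contains some elementary lemmas and the classification of the trajectories that satisfy (\ref{ffL}). In Section~\ref{sec:main} we split the speeds $c>c_0$ into three sets, $\Sigma_-$ (the trajectory changes sign), $\Sigma_+$ (it stays away from $0$) and $\Sigma_0$ (it tends to $0$). We show that the first two are open and non-empty, and we then order the three sets by comparing waves of different speeds. In Section~\ref{sec:attract} we prove Theorem~\ref{attract} by counting intersections with self-similar solutions, as Angenent and Aronson \cite{AA} did for focusing in the porous medium equation. Theorem~\ref{near} is proved in Section~\ref{sec:near}. The appendices deal with continuous dependence on $c$, changes of sign in (\ref{lattice}), and the linearisation of (\ref{TW}) at $\bphi$.

\section{Preliminary results}\label{sec:pre}
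The letters $C$ and $k$ denote positive constants that may change from line to line.

\subsection{Linear delay equations and some elementary lemmas}
Let $c>0$ and $\xi_*\in(-\infty,\infty]$. All coefficients below are continuous. The first lemma is the classical slow oscillation property.

\begin{lem}\label{slow}
Let $cv'(\xi)=a(\xi)v(\xi)-\beta(\xi)v(\xi-1)$ on $(-\infty,\xi_*)$, with $\beta>0$. If $v>0$ near $-\infty$, then the zeros of $v$ are simple and are more than $1$ apart.
\end{lem}
\begin{proof}
Let $v(z)=0$ and $v>0$ on $[z-1,z)$, as is the case at the first zero. Then $v'(z)<0$, and $v\exp(-c^{-1}\int a)$ has negative derivative on $[z,z+1)$. Hence $v<0$ on $(z,z+1]$, as far as it is defined. The same argument applies to $-v$ at the next zero, and so on.
\end{proof}

Let $\PP$ be the class of continuous functions $D$ on $(-\infty,\xi_*)$ for which there are no points $\xi<\xi'$ with $D(\xi)>0>D(\xi')$.

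\begin{lem}\label{inherit}
Let $h>0$, and let $D_s$, $s\in\R$, satisfy
\[
cD_s'(\xi)=a_s(\xi)D_s(\xi)-\beta_s(\xi)D_{s-h}(\xi-1)\quad\mbox{on }(-\infty,\xi_*)\,,
\]
with $a_s\ge1$ and $\beta_s\ge0$. Assume that each $D_s$ has a positive limit at $\xi_*$ if $\xi_*<\infty$, and is bounded near $\infty$ if $\xi_*=\infty$. If $D_s\in\PP$ for all sufficiently negative $s$, then $D_s\in\PP$ for all $s$.
\end{lem}
\begin{proof}
It suffices to show that $D_{s-h}\in\PP$ implies $D_s\in\PP$. The function $Z=D_s\exp(-c^{-1}\int a_s)$ is then first non-decreasing and afterwards non-increasing, where either part may be empty. Thus $Z(\xi')\ge\min\{Z(\xi),Z(\xi'')\}$ for $\xi<\xi'<\xi''$. The assumptions give $\liminf_{\xi''\to\xi_*}Z(\xi'')\ge0$. Hence $Z(\xi)>0$ implies $Z(\xi')\ge0$.
\end{proof}

\begin{lem}\label{recursion}
If $a_0>0$ and $a_j\ge k2^{-j}a_{j-1}^2$ for $j\ge1$, then $a_j\ge\exp(-C2^j)$ for all $j$.
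\end{lem}
\begin{proof}
We have $2^{-j}\log a_j-2^{-(j-1)}\log a_{j-1}\ge2^{-j}\log(k2^{-j})$, and the right-hand side is summable.
\end{proof}

\subsection{The trajectories that satisfy (\ref{ffL})}
As in \cite{BNV}, we put
\[
q=e^{-1/c}\in(0,1)\,,\qquad\sigma=\theta q^2\,,\qquad y=e^{\xi/c}\,,\qquad\phi(\xi)=yH(y)\,.
\]
Then $\sigma>1$ if and only if $c>c_0$, and (\ref{TW}) becomes
\begin{equation}\label{panto}
H'(y)=H(y)^2-\sigma H(qy)^2\,.
\end{equation}
Let $\phi_c$ correspond to the maximal solution with $H(0)=1$ (see Appendix~\ref{app:dep}). Near $-\infty$, both $\phi_c$ and $\phi_c'$ are positive.

\begin{thm}\label{traj}
Let $c>0$.
\begin{enumerate}
\item Every non-negative solution $\phi\not\equiv0$ of (\ref{TW})--(\ref{ffL}) is a shift of $\phi_c$.
\item If $c\le c_0$, then $\phi_c$ is increasing and unbounded.
\item If $c>c_0$, let $\xi_c$ be the first zero of $\phi_c$, with $\xi_c=\infty$ if there is none. On $(-\infty,\xi_c)$ the function $e^{-\xi/c}\phi_c$ is decreasing and $\phi_c<1/(\sigma-1)$. Exactly one of the following holds:
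\begin{enumerate}[label=(\alph*)]
\item $\xi_c<\infty$ and $\phi_c'(\xi_c)<0$;
\item $\xi_c=\infty$ and $\phi_c$ satisfies (\ref{ffR});
\item $\xi_c=\infty$ and $0<\liminf_{\xi\to\infty}\phi_c\le\phi_\infty$.
\end{enumerate}
In cases (a) and (b), $\phi_c'$ has exactly one zero $z$ in $(-\infty,\xi_c)$, and $\phi_c''(z)<0$ and $\phi_c(z)>\phi_\infty$.
\end{enumerate}
\end{thm}

The monotonicity and the upper bound in (iii) are from \cite[Section~2]{BNV}. We shall often use that every solution of (\ref{TW}) satisfies
\begin{equation}\label{energy}
E'=\phi\Big(1-\frac{\phi}{\phi_\infty}\Big)\,,\quad\mbox{where}\quad E(\xi):=c\phi(\xi)-\theta\int_{\xi-1}^\xi\phi^2\,.
\end{equation}
In particular, a finite limit of $\phi$ at $\pm\infty$ is either $0$ or $\phi_\infty$. The main step towards Theorem~\ref{traj} is the next lemma.

\begin{lem}[Trapping]\label{trap}
Let $\phi_c>0$ on $(-\infty,\xi_*)$. The zeros $z_1<z_2<\dots$ of $\phi_c'$ in this interval are simple and do not accumulate. If there are at least two, then $\phi_c(z_2)\le\phi_c\le\phi_c(z_1)$ on $[z_2,\xi_*)$.
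\end{lem}
\begin{proof}
We drop the subscript $c$. Lemma~\ref{slow} applies to $v=\phi'$, with $\beta=2\theta\phi(\xi-1)$, and gives the first assertion. For $s>0$ it also applies to $v=\phi(\cdot+s)-\phi$ on $(-\infty,\xi_*-s)$, with $\beta=\theta(\phi(\xi+s-1)+\phi(\xi-1))$. Since this $v$ has no double zero, the curve $\xi\mapsto(\phi(\xi),\phi'(\xi))$ is injective.

Put $z_0=-\infty$, $m_0=0$ and $m_j=\phi(z_j)$. Suppose that $j\ge2$ and that $m_j$ lies strictly between $m_{j-2}$ and $m_{j-1}$, which is true for $j=2$. The function $\phi$ is strictly monotone in the same direction on $(z_{j-2},z_{j-1}]$ and on the interval of monotonicity that starts at $z_j$. On these two intervals we write $|\phi'|=P(\phi)$ and $|\phi'|=Q(\phi)$, with $P$ and $Q$ continuous. Then $P(m_j)>0=Q(m_j)$.

If $\phi$ reached $m_{j-1}$ on the second interval, we would have $P(m_{j-1})=0\le Q(m_{j-1})$. Then $P=Q$ somewhere, contrary to injectivity. So $\phi$ stays between $m_j$ and $m_{j-1}$ on that interval, and $m_{j+1}$, if it exists, lies strictly between them. The lemma follows by induction.
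\end{proof}

\begin{proof}[Proof of Theorem~\ref{traj}]
(i) For very negative $\xi$ we have $\phi\le\min\{\phi_\infty/3,1/\theta\}$. Since $E(-\infty)=0$, (\ref{energy}) shows that $J(\xi)=\int_{-\infty}^\xi\phi$ is finite and that $\frac23J\le c\phi\le2J$ there. Hence $J$ and $\phi$ are $O(e^{2\xi/(3c)})$. By (\ref{TW}), $(e^{-\xi/c}\phi)'$ is integrable at $-\infty$, so $e^{-\xi/c}\phi$ has a limit $A\ge0$. Uniqueness for (\ref{panto}) gives $\phi=AyH(Ay)$, where $H(0)=1$. Thus $A>0$ and $\phi$ is a shift of $\phi_c$.

(ii) If $\sigma=1$, then $H\equiv1$. If $\sigma<1$, then $H'(0)>0$, and $H'\ge(1-\sigma)H^2$ as long as $H$ has been increasing. So $H$ keeps increasing and blows up.

(iii) Now $H'(0)<0$, and $H'\le-(\sigma-1)H^2$ as long as $H$ is positive and has been decreasing. So $H$ decreases up to its first zero, and $H\le1/(1+(\sigma-1)y)$. If $\xi_c<\infty$, then $c\phi_c'(\xi_c)=-\theta\phi_c(\xi_c-1)^2<0$. If $\xi_c=\infty$, then $E$ is bounded, and (\ref{energy}) gives $\liminf_{\xi\to\infty}\phi_c\le\phi_\infty$.

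If $\phi_c'$ has two zeros before $\xi_c$, Lemma~\ref{trap} gives (c). Otherwise either (a) holds, or $\phi_c$ is eventually monotone and tends to $0$ or to $\phi_\infty$. In cases (a) and (b) there is thus exactly one critical point, a non-degenerate maximum. In these cases $E$ is positive near $-\infty$ and has a non-positive limit at $\xi_c$. Hence $E'<0$ somewhere, which means that $\phi_c>\phi_\infty$ there.
\end{proof}

\begin{lem}\label{decay}
In cases (b) and (c), for every $\xi_0$ there is $C$ such that $\phi_c(\xi)\ge\exp(-C2^\xi)$ on $[\xi_0,\infty)$. In case (b), also $\phi_c(\xi)\le\exp(-k2^\xi)$ for large $\xi$.
\end{lem}
\begin{proof}
Since $\phi=\phi_c$ is positive and bounded, variation of constants gives
\begin{equation}\label{voc}
\phi(\xi)=\frac\theta c\int_\xi^\infty\exp\Big(-\frac1c\int_\xi^\eta(1+\phi)\Big)\phi(\eta-1)^2\,d\eta\,.
\end{equation}
Restricting the integral to $[\xi,\xi+\delta]$ and using that $e^{-\xi/c}\phi$ decreases, we get $\phi(\xi)\ge k\delta\,\phi(\xi-1+\delta)^2$ for $0<\delta\le1$. With $\eta_j=j-1+2^{-j}$ this yields $\phi(\eta_j)\ge k2^{-j}\phi(\eta_{j-1})^2$. The lower bound follows from Lemma~\ref{recursion}, because $\phi\ge q\phi(\eta_j)$ on $[\eta_{j-1},\eta_j]$.

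In case (b), $\phi$ decreases to $0$ on $[z,\infty)$, and (\ref{voc}) gives $\theta\phi(\xi)\le(\theta\phi(\xi-1))^2$ for $\xi\ge z+1$. Iterating from a point where $\theta\phi\le e^{-1}$ gives the upper bound.
\end{proof}

\section{The gelling profile: Proof of Theorem~\ref{main}}\label{sec:main}
The shooting parameter is $c$. By Theorem~\ref{traj}, only $c>c_0$ has to be considered.
\begin{df}
We denote by $\Sigma_-$, $\Sigma_0$ and $\Sigma_+$ the sets of $c>c_0$ for which (a), (b) and (c) of Theorem~\ref{traj} hold, respectively.
\end{df}
These sets form a partition of $(c_0,\infty)$. That $\Sigma_-$ and $\Sigma_+$ are non-empty was shown in \cite[Sections~2 and~3]{BNV}. We give short proofs of both facts, the second of which provides the upper bound in (\ref{cbounds}).

\subsection{The set $\Sigma_-$}
\begin{lem}\label{minus}
$\Sigma_-$ is open and contains all $c>c_0$ that are close to $c_0$.
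\end{lem}
\begin{proof}
The first zero is transversal, so openness follows from Appendix~\ref{app:dep}. Let $c>c_0$ with $c\notin\Sigma_-$, and put $I(\xi)=\int_{\xi-1}^\xi\phi_c^2$ and $I^*=\sup I<\infty$. Since $e^{-\xi/c}\phi_c$ decreases, $\phi_c\le q^{-1}\sqrt{I^*}$. Integrating (\ref{TW}) over $[\xi,\xi+1]$ gives
\[
\theta I(\xi)\le I(\xi+1)+\int_\xi^{\xi+1}\phi_c+c\phi_c(\xi)\le I^*+\Big(1+\frac cq\Big)\sqrt{I^*}\,.
\]
Therefore
\[
\sup\phi_c\le\frac{1+c/q}{q(\theta-1)}\,.
\]
The right-hand side stays bounded as $c\to c_0$, whereas $\phi_c$ converges locally uniformly to $\phi_{c_0}=e^{\xi/c_0}$. So this inequality fails for $c$ close to $c_0$.
\end{proof}

\subsection{The sets $\Sigma_+$ and $\Sigma_0$: end of the proof}
\begin{lem}\label{plus}
$\Sigma_+$ contains $[B+2\sqrt B,\infty)$.
\end{lem}
\begin{proof}
Let $c\ge B+2\sqrt B$ and $\mu=B^{-1/2}<1$. Since $e^\mu-1\le\mu+\mu^2$, we have $B(e^\mu-1)+1\le c\mu$. Put $\phi=\phi_c$ and $w=\phi_\infty-\phi$. Near $-\infty$ we have $0<\phi'<\mu w$. Suppose that this fails for the first time at $\xi$. Up to that point $w$ decreases and $e^{\mu\xi}w$ increases. Hence, with $w_1=w(\xi-1)$, we have $0<w<w_1<e^\mu w$ at $\xi$. By (\ref{TW}), at this point $c\phi'>\phi-(\theta-1)\phi^2>0$ and
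\[
c\phi'=-(B-1)w+Bw_1+w^2-\theta w_1^2<\big(B(e^\mu-1)+1\big)w\le c\mu w\,.
\]
This is a contradiction. So $\phi$ increases on $\R$, and $c\in\Sigma_+$.
\end{proof}

\begin{lem}\label{plusopen}
$\Sigma_+$ is open.
\end{lem}
\begin{proof}
Suppose that $c\in\Sigma_+$ and that $c_j\to c$ with $c_j\in\Sigma_-\cup\Sigma_0$. If $\phi_c'$ had two zeros, they would be simple and would persist for large $j$, contrary to Theorem~\ref{traj}. So $\phi_c$ is eventually strictly monotone and tends to $\phi_\infty$. We show that $c>B$, and then that $c\le B$.

If a solution $\phi$ tends to $\phi_\infty$ at $+\infty$ or at $-\infty$, then by (\ref{energy}) the function $w=\phi-\phi_\infty$ satisfies, with the corresponding sign,
\begin{equation}\label{wid}
cw(\xi)=\theta\int_{\xi-1}^\xi(\phi+\phi_\infty)w+\int_\xi^{\pm\infty}\frac{\phi}{\phi_\infty}\,w\,.
\end{equation}
For $\phi=\phi_c$ and large $\xi$, $w$ has one sign and $|w|$ decreases. Since $2\theta\phi_\infty=B$, we obtain, as $\xi\to\infty$,
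\[
c|w(\xi)|\ge\frac{B+o(1)}2\Big(|w(\xi-\tfrac12)|+|w(\xi)|\Big)+\frac{1+o(1)}2\,|w(\xi+\tfrac12)|\,.
\]
If $c\le B$, this forces $|w(\xi+\frac12)|=o(|w(\xi)|)$. Then $|w(\xi-\frac12)|/|w(\xi)|\to\infty$, which contradicts the same inequality. Hence $c>B$.

Let $\eta_j$ be the point where $\phi_{c_j}$ first decreases through $\phi_\infty/2$, and fix $\xi_0$ with $\phi_c>\phi_\infty/2$ on $[\xi_0,\infty)$. By continuous dependence $\eta_j\to\infty$, and $\phi_{c_j}\ge\phi_\infty/2$ on $[\xi_0,\eta_j]$ for large $j$. The functions $\phi_{c_j}(\eta_j+\cdot)$ and their derivatives are uniformly bounded on $(-\infty,0]$. A subsequence converges locally uniformly to a bounded solution $\psi$ of (\ref{TW}) on $(-\infty,0]$ with $\psi\ge\psi(0)=\phi_\infty/2$.

Each $\phi_{c_j}$ has only one critical point before $\eta_j$, so $\psi$ is monotone near $-\infty$, and $\psi(-\infty)=\phi_\infty$. Moreover, $w=\psi-\phi_\infty$ does not vanish near $-\infty$. Otherwise it would vanish on a half-line, and hence everywhere by the method of steps. Now $|w|$ is non-decreasing near $-\infty$, and the last term in (\ref{wid}) has the sign of $-w$. Thus $c|w(\xi)|\le(B+o(1))|w(\xi)|$ as $\xi\to-\infty$, and $c\le B$.
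\end{proof}

Uniqueness rests on the following lemma. In its proof we compare two waves as functions of time at a fixed cluster size. This is the reason for the factor $\rho$ below.

\begin{lem}[Ordering]\label{order}
If $c_0<c_1<c_2$ and $c_1\notin\Sigma_-$, then $c_2\in\Sigma_+$.
\end{lem}
\begin{proof}
Suppose that $c_2\in\Sigma_-\cup\Sigma_0$. Write $\phi_i=\phi_{c_i}$ and $\xi_*=\xi_{c_2}$, and let $z$ be the maximum point of $\phi_2$ in $(-\infty,\xi_*)$. With $\rho=c_1/c_2<1$, define
\[
D_s(\xi)=\phi_1(s+\rho\xi)-\phi_2(\xi)\,,\qquad\xi<\xi_*\,,\quad s\in\R\,.
\]
Since $s+\rho\xi-1=s-(1-\rho)+\rho(\xi-1)$, equation (\ref{TW}) gives
\[
c_2D_s'(\xi)=a_sD_s(\xi)-\beta_sD_{s-(1-\rho)}(\xi-1)\,,
\]
where
\[
a_s=1+\phi_1(s+\rho\xi)+\phi_2(\xi)\,,\qquad\beta_s=\theta\big(\phi_1(s+\rho\xi-1)+\phi_2(\xi-1)\big)\,.
\]
Each $D_s$ is bounded, and has a positive limit at $\xi_*$ if $\xi_*<\infty$.

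We claim that $D_s\in\PP$ for very negative $s$. Fix $z'$ with $\phi_1'>0$ on $(-\infty,z']$, and put $\eta_s=(z'-s)/\rho$, which tends to $\infty$ as $s\to-\infty$. For $\xi\le z$ we have $\phi_1(s+\rho\xi)\le e^{s/c_1}e^{\xi/c_2}$ and $\phi_2(\xi)\ge ke^{\xi/c_2}$, so $D_s<0$. Between $z$ and $\min\{\eta_s,\xi_*\}$, $D_s$ is increasing. If $\xi_*<\infty$, these two ranges cover the domain. If $\xi_*=\infty$ and $\xi\ge\eta_s$, Lemma~\ref{decay} gives
\[
\phi_1(s+\rho\xi)\ge\exp(-C2^{s+\xi})>\exp(-k2^\xi)\ge\phi_2(\xi)\,.
\]
This proves the claim.

By Lemma~\ref{inherit}, $D_s\in\PP$ for all $s$. If $s>0$, then $D_s\sim(e^{s/c_1}-1)e^{\xi/c_2}$ is positive near $-\infty$, and so $D_s\ge0$ everywhere. At $\xi=z$ we get $\phi_1(s+\rho z)\ge\phi_2(z)>\phi_\infty$ for all $s>0$. This contradicts $\liminf_{\xi\to\infty}\phi_1\le\phi_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
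By Lemmas~\ref{minus}--\ref{plusopen}, $\Sigma_-$ and $\Sigma_+$ are disjoint, open and non-empty subsets of the interval $(c_0,\infty)$. Hence there is $\bar c\in\Sigma_0$, and it satisfies (\ref{cbounds}). Lemma~\ref{order} with $c_1=\bar c$ gives $(\bar c,\infty)\subset\Sigma_+$, and with $c_2=\bar c$ it gives $(c_0,\bar c)\subset\Sigma_-$. Thus $\Sigma_0=\{\bar c\}$. The other assertions, with $\bphi=\phi_{\bar c}$, follow from Theorem~\ref{traj} and Lemma~\ref{decay}.
\end{proof}

\section{Convergence to the profile: Proof of Theorem~\ref{attract}}\label{sec:attract}
In this section $c=\bar c$, the quantities $q$ and $H$ are the corresponding ones, and $z$ is the maximum point of $\bphi$. We note that $0<H\le1$, that $H$ is integrable, and that $\theta q>1$. After shifting the index we may assume that $u_0(0)>0$. Then $u_n(t)>0$ for all $n\ge0$ and $t>0$.

Induction on $n$ shows that (\ref{lattice}) preserves the order of non-negative solutions. Comparison with $\dot Z=\theta Z^2$ gives, for $N\le\infty$ and $t\ge s$,
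\begin{equation}\label{riccati}
\sup_{n<N}u_n(s)\le a\quad\Longrightarrow\quad\sup_{n<N}u_n(t)\le\frac{a}{1-\theta a(t-s)}\,,
\end{equation}
as long as the denominator is positive. Let $T>0$ be the supremum of the times $t$ such that $u$ is bounded on $[0,t]$, uniformly in $n$. We denote by $u^*$ the solution with datum $(1,0,0,\dots)$, and by $T^*$ and $M^*$ its time $T$ and its mass.

\begin{lem}\label{rate}
We have $M(t)\to0$ as $t\to\infty$, $T<\infty$, and $M$ is constant on $[0,T)$. For $t<T$,
\begin{equation}\label{typeI}
\frac1\theta\le(T-t)\sup_nu_n(t)\le T^*\,.
\end{equation}
Moreover, there is an integer $L_0$ such that, for $t<T$, the inequality $(T-t)u_n(t)\ge\bphi(z)$ never holds at $L_0$ consecutive sites.
\end{lem}
\begin{proof}
From (\ref{lattice}),
\begin{equation}\label{flux}
\frac{d}{dt}\sum_{j\le n}\theta^{-j}u_j=-\theta^{-n}u_n^2\,,\qquad M(0)-M(t)=\lim_{n\to\infty}\int_0^t\theta^{-n}u_n^2\,.
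\end{equation}
So $M$ is non-increasing, it is constant on $[0,T)$, and $\int_0^\infty\theta^{-n}u_n^2\le M(0)$. By the Cauchy--Schwarz inequality, $tM(t)\le\int_0^tM\le\sqrt{tM(0)}\sum_n\theta^{-n/2}$. Hence $M(t)\to0$ and $T<\infty$. The lower bound in (\ref{typeI}) follows from (\ref{riccati}). By comparison,
\begin{equation}\label{mono}
u_{n+j}(t+s)\ge a\,u^*_j(as)\quad\mbox{for }j,s\ge0\,,\quad\mbox{where }a=u_n(t)\,.
\end{equation}
Hence $a(T-t)\le T^*$, which is the upper bound.

Let $m=\bphi(z)>\phi_\infty$ and $s_1=\phi_\infty/m<1$. Let $Z_j$ solve (\ref{lattice}) with $Z_j(0)=m$ for all $j\ge0$. By comparison, $Z_j(s)$ is non-decreasing in $j$ and is at most $m/(1-s/s_1)$ for $s<s_1$. Its limit solves $\dot Z=(\theta-1)Z^2$, so it equals this bound. We can therefore fix $s<s_1$ and $L_0$ with $Z_{L_0-1}(s)>T^*/(1-s)$. If $(T-t)u_n(t)\ge m$ at $L_0$ consecutive sites, then at the last of them $(T-t)u_n(t+s(T-t))\ge Z_{L_0-1}(s)$. This contradicts (\ref{typeI}).
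\end{proof}

\begin{lem}\label{utails}
For each $t_0\in(0,T)$ there is $C$ with $\exp(-C2^n)\le u_n(t_0)\le Cp_0^n$ for all $n\ge0$.
\end{lem}
\begin{proof}
On $[0,t_0]$ we have $\theta u_{n-1}^2-Cu_n\le\dot u_n\le Cu_{n-1}$. Gronwall's lemma for $\max_{j\le n}p_0^{-j}u_j$ gives the upper bound. If $a_n$ is the minimum of $u_n$ on $[(1-2^{-n})t_0,t_0]$, then $a_n\ge k2^{-n}a_{n-1}^2$, and Lemma~\ref{recursion} applies.
\end{proof}

We shall compare $u$ with the self-similar solutions
\[
U_n^\alpha(t)=q^{\alpha-n}H\big(q^{\alpha-n}(T-t)\big)=\frac{\bphi\big(n-\alpha+c\log(T-t)\big)}{T-t}\,,\qquad\alpha\in\R\,.
\]
They satisfy the differential equation in (\ref{lattice}) for all $n\in\mathbb Z$ and $t\le T$, and $U_n^\alpha(T)=q^{\alpha-n}$. The tail of $u$ may cross theirs infinitely often. For this reason we also need an almost self-similar solution with a heavier tail, which we construct backwards from $T$.

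\begin{lem}\label{barrier}
There are $p\in(p_0,1)$, $t_0\in(0,T)$ and a solution $W$ of (\ref{lattice}) on $[t_0,T]$ such that, for all $n\ge0$ and $t\in[t_0,T]$,
\[
W_n(t)\ge kp^n\qquad\mbox{and}\qquad|W_n(t)-U^0_n(t)|\le Cp^n\,.
\]
\end{lem}
\begin{proof}
Consider the linear problem
\[
V'(y)=2H(y)V(y)-2\theta qp^{-1}H(qy)V(qy)\,,\qquad V(0)=1\,.
\]
Since $H$ is integrable and $qy\le y$, its Picard series converges uniformly for $y\in[0,\infty]$ and for $p^{-1}$ in bounded subsets of $\mathbb C$. So $V$ is bounded, and $V(\infty)$ is an entire function of $p^{-1}$ that does not vanish at $p^{-1}=0$. Fix $p\in(p_0,1)$ with $V(\infty)\ne0$. Then fix a small $\eta$ with $\eta V(\infty)>0$, so that $\inf_{y\ge0}(H+\eta V)>0$.

We use the variable $s=T-t$ and write $U=U^0$. The functions $V_n=p^nV(q^{-n}s)$ solve $\partial_sV_n=2U_nV_n-2\theta U_{n-1}V_{n-1}$. We define $W_0,W_1,\dots$ successively by
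\[
\partial_sW_n=W_n^2-\theta W_{n-1}^2\,,\qquad W_n|_{s=0}=q^{-n}+\eta p^n\,,\qquad W_{-1}=0\,.
\]
Let $e_n=W_n-U_n-\eta V_n$ for $n\ge0$, and $e_{-1}=0$. Then $e_n=0$ at $s=0$, and
\[
\partial_se_n=2U_ne_n-2\theta U_{n-1}e_{n-1}+r_n\,,
\]
where
\begin{align*}
r_0&=(\eta V_0+e_0)^2+\theta U_{-1}^2+2\theta\eta U_{-1}V_{-1}\,,\\
r_n&=(\eta V_n+e_n)^2-\theta(\eta V_{n-1}+e_{n-1})^2\,,\qquad n\ge1\,.
\end{align*}
As long as $|e_j|\le p^j$ for $j\le n$, we have $|r_n|\le C_1p^n$, with $C_1$ independent of $n$. The function
\[
\Omega(y)=\exp\int_0^y\big(2H(y')+2\theta qp^{-1}H(qy')\big)\,dy'
\]
is increasing and bounded, and $\bar e_n=C_1s\,p^n\Omega(q^{-n}s)$ satisfies
\[
\partial_s\bar e_n\ge2U_n\bar e_n+2\theta U_{n-1}\bar e_{n-1}+C_1p^n\,.
\]
Choose $t_0\in(0,T)$ with $C_1(T-t_0)\Omega(\infty)<\min\{1,\inf(H+\eta V)\}$. By induction on $n$, $W_n$ exists for $0\le s\le T-t_0$ and $|e_n|\le\bar e_n$ there. Both estimates follow, since $U_n\ge p^nH(q^{-n}s)$.
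\end{proof}

We fix this $t_0$. For an integer $m\ge1$ we put $W_n^m=W_{n-m}$ if $n\ge m$ and $W^m_n=0$ otherwise. This is again a solution of (\ref{lattice}), and uniformly in $n$,
\begin{equation}\label{Wm}
(T-t)W^m_n(t)=\bphi\big(n-m+c\log(T-t)\big)+O(T-t)\,.
\end{equation}

\begin{lem}\label{single}
There is an integer $m_0\ge1$ such that the following holds for all $t\in[t_0,T]$ and $n_0\ge0$.
\begin{enumerate}
\item If $\alpha\le-m_0$ and $u_{n_0}(t)>U^\alpha_{n_0}(t)$, then $u_n(t)\ge U_n^\alpha(t)$ for all $n\ge n_0$.
\item If $m\ge m_0$ and $u_{n_0}(t)<W^m_{n_0}(t)$, then $u_n(t)\le W_n^m(t)$ for all $n\ge n_0$.
\end{enumerate}
\end{lem}
\begin{proof}
For very negative $\alpha$, (\ref{tails}) and Lemma~\ref{utails} give $u_n(t_0)>U_n^\alpha(t_0)$ for all $n\ge0$. At $n=-1$, $u-U^\alpha$ is negative at all times. For large $m$, Lemmas~\ref{utails} and~\ref{barrier} show that $u_n(t_0)-W_n^m(t_0)$ is positive for $0\le n<m$ and negative for $n\ge m$. At $n=0$, $u-W^m$ is positive at all times. In both cases there is exactly one change of sign at time $t_0$. By Lemma~\ref{sturm} there is at most one afterwards.
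\end{proof}

\begin{lem}\label{final}
We have $u_n(t)\le Cq^{-n}$ on $[0,T]$, and $q^nu_n(T)$ has a limit $A\in(0,\infty)$.
\end{lem}
\begin{proof}
{\bf STEP 1: upper bound.} Suppose that $u_{n_0}(T)>q^{-m_0-L_0-n_0}$ for some $n_0$. Since $U^\alpha_{n_0}\le q^{\alpha-n_0}$, Lemma~\ref{single}(i) gives, for $t$ close to $T$,
\[
u_n(t)\ge U_n^\alpha(t)\quad\mbox{for all }n\ge n_0\mbox{ and }\alpha\in[-m_0-L_0,-m_0]\,.
\]
As $\alpha$ varies, the position $z+\alpha-c\log(T-t)$ of the peak of $U^\alpha$ passes through $L_0$ consecutive integers, all larger than $n_0$ if $t$ is close to $T$. At these sites $(T-t)u_n(t)\ge\bphi(z)$, contrary to Lemma~\ref{rate}.

Thus $u_n(T)\le C_2q^{-n}$ for some $C_2$. If $T-t\le q^n/(2C_2)$, the inequality $\dot u_n\ge-u_n^2$ gives $u_n(t)\le2C_2q^{-n}$. Otherwise (\ref{typeI}) gives $u_n(t)\le2C_2T^*q^{-n}$.

{\bf STEP 2: lower bound.} Choose an integer $L\ge1$ such that
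\[
\sup_\xi\min\{\bphi(\xi),\bphi(\xi-L)\}<1/\theta\,.
\]
Suppose that $\liminf q^nu_n(T)=0$. Then for some $n_0$ we have $u_{n_0}<W^m_{n_0}$ at time $T$, and hence near $T$, for both $m=m_0$ and $m=m_0+L$. By Lemma~\ref{single}(ii), $u_n\le\min\{W_n^{m_0},W_n^{m_0+L}\}$ for $n\ge n_0$ and $t$ near $T$. The remaining $u_n$ are bounded. So (\ref{Wm}) gives $(T-t)\sup_nu_n(t)<1/\theta$ near $T$, contrary to (\ref{typeI}).

{\bf STEP 3: existence of the limit.} For $a>0$, the sequence $aW_n(T-a(T-t))$ solves (\ref{lattice}) for $t\le T$ near $T$. At any such time $t<T$ it exceeds $u_n(t)$ for all large $n$, because $p>p_0$. By Lemma~\ref{sturm}, $u_n(T)-aW_n(T)$ changes sign only finitely often. As $a$ is arbitrary, $u_n(T)/W_n(T)$ has a limit. Finally, $q^nW_n(T)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{attract}]
Part (ii) is Lemma~\ref{final}, since $q^{-1}=2^{1/\bar b}$.

(i) Fix $Y>0$. For large $n$, $j\le0$ and $y\in[0,Y]$, let
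\[
v_j^n(y)=A^{-1}q^nu_{n+j}(T-A^{-1}q^ny)\,,
\]
with $v^n_j=0$ if $n+j<0$. Both $v_j^n$ and $q^{-j}H(q^{-j}y)$ solve $v_j'=v_j^2-\theta v_{j-1}^2$ and are bounded by $Cq^{-j}\le C$. By Lemma~\ref{final}, their difference at $y=0$ tends to $0$ as $n\to\infty$, uniformly in $j\le0$. Gronwall's lemma in $\ell^\infty$ then gives $v_0^n\to H$ uniformly on $[0,Y]$.

Put $\xi_n=n+c\log(A(T-t))$ and $y=e^{\xi_n/c}$. Then $(T-t)u_n(t)=yv_0^n(y)$ and $\bphi(\xi_n)=yH(y)$. For fixed $n$, both $(T-t)u_n(t)$ and $\bphi(\xi_n)$ tend to $0$ as $t\to T^-$. So, for every $R$, the convergence in (i) holds uniformly on the sites with $\xi_n\le R$.

For the other sites, fix $m\ge m_0$ with $L:=m+c\log A>0$, and let $R\ge z+L+1$. On $[R-1,R]$ we have $\bphi(\xi)<\bphi(\xi-L)$. For $t$ near $T$, take a site $n_0$ with $\xi_{n_0}\in[R-1,R]$. What we have just proved and (\ref{Wm}) give $u_{n_0}(t)<W^m_{n_0}(t)$. By Lemma~\ref{single}(ii), at all sites with $\xi_n\ge R$ both $(T-t)u_n(t)$ and $\bphi(\xi_n)$ are at most $\bphi(R-L)+O(T-t)$. Letting $R\to\infty$ proves (i).

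(iii) Since $u_n\le Cq^{-n}$ on $[0,T]$ and $\theta q>1$, dominated convergence gives $M(T)=M(0)$. By (\ref{riccati}) there is $k>0$ such that $u_n\le Cq^{-n}$ on $[T,T+kq^n]$. From (\ref{flux}),
\[
M(0)-M(T+kq^n)\le\sum_{j>n}\theta^{-j}u_j(T)+\int_T^{T+kq^n}\theta^{-n}u_n^2\le C(\theta q)^{-n}\,.
\]
Next, fix $s$ with $M^*(s)\le\frac12$. By (\ref{flux}) and (\ref{mono}) with $t=T$,
\[
M(0)-M\Big(T+\frac{s}{u_n(T)}\Big)\ge\theta^{-n}u_n(T)\big(1-M^*(s)\big)\ge k(\theta q)^{-n}\,.
\]
Now $s/u_n(T)\le Cq^n$, $M$ is monotone, and $(\theta q)^{-n}=(q^n)^{(\gamma-1)\bar b-1}$. This proves (iii).
\end{proof}

\section{Kernels near the diagonal: Proof of Theorem~\ref{near}}\label{sec:near}
We take $\e\le1$ and write $K(x,y)=(xy)^{\gamma/2}g(\log_2(y/x))$, with $g$ even and supported in $[-\e,\e]$. A constant factor in $K$ can be absorbed in $F$, so we may assume that $\nu(dr)=(\log2)\,g(r)\,dr$ is a probability measure. Let $\ell(r)=\log_2(1+2^r)$. We use the variables (\ref{param}) and integrate with respect to the logarithm $r$ of the ratio of the two sizes. Then (\ref{ansatz}) solves (\ref{SCE}) if and only if
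\begin{equation}\label{TWnu}
c\phi'=\big(1+\Lambda[\phi]\big)\phi-G[\phi]\,,
\end{equation}
where, for $\phi\ge0$,
\begin{align*}
\Lambda[\phi](\xi)&=\int2^{-\gamma r/2}|\phi(\xi+r)|\,\nu(dr)\,,\\
G[\phi](\xi)&=\frac12\int2^{\gamma(\ell(r)+\ell(-r))/2}\,|\phi(\xi-\ell(r))|\,|\phi(\xi-\ell(-r))|\,\nu(dr)\,.
\end{align*}
We keep the absolute values and solve (\ref{TWnu}) without a sign condition. Positivity will follow from the equation.

Let $\lambda=2/(3\bar c)$. Let $X$ be the space of continuous functions on $\R$ with finite norm $\sup(1+e^{-\lambda\xi})|v(\xi)|$, and let
\[
X^1=\{v\in X:\ v'\in X\}\,,\qquad X^1_0=\{v\in X^1:\ v(z-1)=0\}\,,
\]
where $z$ is again the maximum point of $\bphi$. We set
\begin{equation}\label{Ldef}
\NN v=2\theta\bphi(\cdot-1)v(\cdot-1)-2\bphi v\,,\qquad\LL v=\bar cv'-v+\NN v\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{near}]
{\bf STEP 1: a fixed point.} With $\phi=\bphi+v$ and $c=\bar c+\kappa$, (\ref{TWnu}) reads $\LL v+\kappa\bphi'=-\mathcal R(v,\kappa)$, where
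\[
\mathcal R(v,\kappa)=\kappa v'+G[\phi]-\phi\Lambda[\phi]-\big(\theta\bphi(\cdot-1)^2-\bphi^2\big)-\NN v\,.
\]
By Lemma~\ref{iso}, the left-hand side is an isomorphism from $X^1_0\times\R$ onto $X$. For $|r|\le\e$ we have $\ell(\pm r)=1+O(\e)$, so $\|\mathcal R(0,0)\|_X\le C\e$.

We estimate the Lipschitz constant of $\mathcal R$ on the ball of radius $\delta$. Given $\omega>0$, choose $R$ with $\bphi\le\omega$ for $|\xi|\ge R-2$. Take $\delta\le\omega$ so small that $\bphi+v>0$ on $[-R-2,R+2]$ throughout the ball. The term $\kappa v'$ contributes at most $C\delta$. For $|\xi|\ge R$, all values of $\bphi$ and $\phi$ that occur are at most $2\omega$ in modulus, and all shifts are at most $2$. So the other terms contribute at most $C\omega$ there, with $C$ independent of $R$. For $|\xi|\le R$ the absolute values can be dropped, and the derivative of $G[\phi]-\phi\Lambda[\phi]$ in a direction $h$ differs from $\NN h$ by at most $C_R(\delta+\e)\|h\|_{X^1}$.

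Choosing $\omega$, then $\delta$, and then $\e_0$ small, the contraction principle gives a solution with $\|v\|_{X^1}+|\kappa|\le C\e$. We may assume that $c>c_0$, which means $\tau>(\gamma+3)/2$, and that $2\lambda>1/c$.

{\bf STEP 2: positivity.} Since $\phi$ is bounded and $\Lambda[\phi]\ge0$,
\begin{equation}\label{vocnu}
\phi(\xi)=\frac1c\int_\xi^\infty\exp\Big(-\frac1c\int_\xi^\eta(1+\Lambda[\phi])\Big)G[\phi](\eta)\,d\eta\ge0\,.
\end{equation}
As $\phi\not\equiv0$, we have $G[\phi]\not\equiv0$, so $\phi>0$ on some half-line $(-\infty,\xi_1)$. Because $\ell(\pm r)>\frac12$, $G[\phi]$ is then positive on $(-\infty,\xi_1+\frac12)$, and so is $\phi$. Hence $\phi>0$ on $\R$.

{\bf STEP 3: the two tails.} As $\xi\to-\infty$ the quadratic terms in (\ref{TWnu}) are $O(e^{2\lambda\xi})$, so $h=e^{-\xi/c}\phi=x^\tau F$ has a finite limit. This limit is positive, since $ch'\le\Lambda[\phi]h$ and $\Lambda[\phi]$ is integrable at $-\infty$.

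By (\ref{vocnu}), $\phi(\xi)\le\sup_{\eta\ge\xi}G[\phi](\eta)$. The numbers $2^{-\ell(r)}$ and $2^{-\ell(-r)}$ lie in $[\frac13,\frac23]$ and add up to $1$. Hence, for a constant $C_3$ that depends only on $\gamma$, the function $N(x)=C_3\sup_{\xi\ge\log_2x}\phi(\xi)$ satisfies
\[
N(x)\le\sup_{1/3\le a\le2/3}N(ax)N((1-a)x)\,.
\]
If $\e_0$ is small, then $N(x_0)<1$ for some $x_0$. So $N(x)\le e^{-kx}$ on $[x_0,3x_0]$ for some $k>0$. The last display extends this bound from $[x_0,x_1]$ to $[x_0,\frac32x_1]$ whenever $x_1\ge3x_0$. It therefore holds for all $x\ge x_0$.
\end{proof}

\appendix

\section{Continuous dependence on $c$}\label{app:dep}
Equation (\ref{panto}) with $H(0)=A$ is equivalent to
\[
H(y)=A+\int_0^y\big(H(y')^2-\theta q^2H(qy')^2\big)\,dy'\,.
\]
Since $qy\le y$, the contraction principle gives a unique solution on a short interval. From there on the delayed term is known, and the solution continues uniquely by steps for as long as it stays bounded.

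Let $H$ exist on $[0,Y]$, and let $\tilde H$ be the solution with the same initial value and parameter $\tilde q$. Put $m(y)=\max_{[0,y]}|\tilde H-H|$. Since $H$ is Lipschitz continuous,
\[
|\tilde H(\tilde qy)-H(qy)|\le m(y)+C|\tilde q-q|\,.
\]
As long as $m\le1$, it follows that $m(y)\le C|\tilde q-q|+C\int_0^ym$. By Gronwall's lemma, $\tilde H$ exists on $[0,Y]$ for $\tilde q$ close to $q$, and $\tilde H\to H$ uniformly as $\tilde q\to q$. By (\ref{panto}), the derivatives also converge uniformly.

\section{Changes of sign in the discrete equation}
The next lemma is a special case of the variation diminishing property of totally positive systems \cite{Sch}. Zero entries are ignored when changes of sign are counted.

\begin{lem}\label{sturm}
Let $u$ and $v$ be non-negative and satisfy the differential equation in (\ref{lattice}) for $n>n_1$ and $t\in[t_1,t_2]$. Suppose that $d=u-v$ satisfies $\dot d_{n_1}=a(t)d_{n_1}$ with $a$ continuous. Then the number of changes of sign of $(d_n(t))_{n\ge n_1}$ does not increase with $t$.
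\end{lem}
The assumption on $d_{n_1}$ holds if $d_{n_1}$ is $C^1$ and never vanishes. It also holds if $n_1=0$ and both sequences solve (\ref{lattice}).

\begin{proof}
For $n>n_1$,
\[
\dot d_n=\theta(u_{n-1}+v_{n-1})d_{n-1}-(u_n+v_n)d_n\,.
\]
For each $N$, the entries with $n\le N$ thus solve a closed linear system, and it suffices to treat this system. A short explicit Euler step replaces $d_n$ by $\alpha_nd_n+\beta_nd_{n-1}$, with $\alpha_n>0$, $\beta_n\ge0$ and $\beta_{n_1}=0$. We carry out these replacements one at a time, from right to left. Each new entry is zero, or has the sign of the old entry or of its left neighbour. So no replacement increases the count. The count is lower semicontinuous, and the lemma follows as the step tends to $0$.
\end{proof}

\section{The linearised equation}
We use the notation of Section~\ref{sec:near} and write $c=\bar c$. The main point of the next proof is an infinitesimal version of Lemma~\ref{order}.

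\begin{lem}\label{iso}
The map $(v,\kappa)\mapsto\LL v+\kappa\bphi'$ is an isomorphism from $X_0^1\times\R$ onto $X$.
\end{lem}
\begin{proof}
Since $\lambda<1/c$, the operator $v\mapsto cv'-v$ is an isomorphism from $X^1$ onto $X$, with inverse $g\mapsto-c^{-1}\int_\xi^\infty e^{(\xi-\eta)/c}g(\eta)\,d\eta$. The operator $\NN:X^1\to X$ is compact, because $\bphi(\pm\infty)=0$. So our map is Fredholm of index $0$, and it suffices to prove that it is injective. Let $\LL v+\kappa\bphi'=0$.

{\bf CASE I: $\kappa=0$.} The function $h=e^{-\xi/c}v$ satisfies
\[
|h'(\xi)|\le Ce^{\xi/c}\big(|h(\xi)|+|h(\xi-1)|\big)\le Ce^{\lambda\xi}\,,
\]
so it has a limit at $-\infty$. If this limit is $0$, then $h\equiv0$ by Gronwall's lemma. Now $\LL\bphi'=0$ and $e^{-\xi/c}\bphi'\to1/c$ as $\xi\to-\infty$. Hence $v$ is a multiple of $\bphi'$. Since $v(z-1)=0$ and $\bphi'(z-1)>0$, we get $v=0$.

{\bf CASE II: $\kappa\ne0$.} We may take $\kappa=-1$. The functions
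\[
D_s(\xi)=v(\xi)+\frac{s-\xi}{c}\,\bphi'(\xi)
\]
are bounded and satisfy
\begin{equation}\label{Dlin}
cD_s'(\xi)=\big(1+2\bphi(\xi)\big)D_s(\xi)-2\theta\bphi(\xi-1)D_{s-1}(\xi-1)\,.
\end{equation}
We show that $D_s\in\PP$ for very negative $s$. Choose $\delta\in(0,1)$ with $\bphi''<0$ on $[z-\delta,z+\delta]$, and $R\ge z+2$ with $2\theta\bphi(R-1)<1$. By (\ref{Dlin}), $(e^{-\xi/c}D_0)'=O(e^{\lambda\xi})$ as $\xi\to-\infty$. So $D_0/\bphi'$ is bounded on $(-\infty,z-\delta]$. Since $D_s=D_0+s\bphi'/c$, there is $s_0\le R-1$ such that, for $s\le s_0$,
\[
D_s<0\ \mbox{ on }(-\infty,z-\delta]\,,\quad D_s'>0\ \mbox{ on }[z-\delta,z+\delta]\,,\quad D_s>0\ \mbox{ on }[z+\delta,R]\,.
\]

Let $m$ be the supremum of the negative part of $D_s(\xi)$ over $s\le s_0$ and $\xi\ge R-1$. It is finite, because $D_s\ge v$ there. For $s\le s_0$ and $\xi\ge R$, (\ref{Dlin}) gives
\[
D_s(\xi)=\frac{2\theta}c\int_\xi^\infty e^{-\frac1c\int_\xi^\eta(1+2\bphi)}\,\bphi(\eta-1)D_{s-1}(\eta-1)\,d\eta\ge-2\theta\bphi(R-1)\,m\,.
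\]
Hence $m=0$, and $D_s\in\PP$ for $s\le s_0$. By Lemma~\ref{inherit}, $D_s\in\PP$ for all $s$. But $D_s(z-1)>0>D_s(z+1)$ for large positive $s$. So this case does not occur.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACD} F. Achleitner, C.~M. Cuesta and X. Diez-Izagirre, \emph{Existence of undercompressive travelling waves of a non-local generalised Korteweg-de Vries-Burgers equation}, arXiv:2412.03209 (2024).

\bibitem{AA} S.~B. Angenent and D.~G. Aronson, \emph{The focusing problem for the radially symmetric porous medium equation}, Comm. Partial Differential Equations \textbf{20} (1995), 1217--1240.

\bibitem{BNV} M. Bonacini, B. Niethammer and J.~J.~L. Vel\'azquez, \emph{Self-similar gelling solutions for the coagulation equation with diagonal kernel}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36} (2019), 705--744; arXiv:1711.02966.

\bibitem{BF} G. Breschi and M.~A. Fontelos, \emph{Self-similar solutions of the second kind representing gelation in finite time for the Smoluchowski equation}, Nonlinearity \textbf{27} (2014), 1709--1745.

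\bibitem{BP} E. Buffet and J.~V. Pul\'e, \emph{Gelation: the diagonal case revisited}, Nonlinearity \textbf{2} (1989), 373--381.

\bibitem{vDE} P.~G.~J. van Dongen and M.~H. Ernst, \emph{Dynamic scaling in the kinetics of clustering}, Phys. Rev. Lett. \textbf{54} (1985), 1396--1399.

\bibitem{EF} J. Eggers and M.~A. Fontelos, \emph{Anomalous dimensions of the Smoluchowski coagulation equation}, Phys. Rev. E \textbf{108} (2023), 064110.

\bibitem{EMP} M. Escobedo, S. Mischler and B. Perthame, \emph{Gelation in coagulation and fragmentation models}, Comm. Math. Phys. \textbf{231} (2002), 157--188.

\bibitem{HEZ} E.~M. Hendriks, M.~H. Ernst and R.~M. Ziff, \emph{Coagulation equations with gelation}, J. Stat. Phys. \textbf{31} (1983), 519--563.

\bibitem{KY} J.~L. Kaplan and J.~A. Yorke, \emph{On the stability of a periodic solution of a differential delay equation}, SIAM J. Math. Anal. \textbf{6} (1975), 268--282.

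\bibitem{Lee} M.~H. Lee, \emph{A survey of numerical solutions to the coagulation equation}, J. Phys. A \textbf{34} (2001), 10219--10241.

\bibitem{Ley} F. Leyvraz, \emph{Scaling theory and exactly solved models in the kinetics of irreversible aggregation}, Phys. Rep. \textbf{383} (2003), 95--212.

\bibitem{MS} J. Mallet-Paret and G.~R. Sell, \emph{The Poincar\'e-Bendixson theorem for monotone cyclic feedback systems with delay}, J. Differential Equations \textbf{125} (1996), 441--489.

\bibitem{MP} G. Menon and R.~L. Pego, \emph{Approach to self-similarity in Smoluchowski's coagulation equations}, Comm. Pure Appl. Math. \textbf{57} (2004), 1197--1232.

\bibitem{Sch} B. Schwarz, \emph{Totally positive differential systems}, Pacific J. Math. \textbf{32} (1970), 203--229.
\end{thebibliography}

\end{document}
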